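\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Db}{\overline D}
\newcommand{\Fb}{\overline F}
\newcommand{\Kb}{\overline K}
\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cD}{{\cal D}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hd}{\widehat\delta}
\newcommand{\hZ}{\widehat W}

\begin{document}

\begin{center}
{\LARGE\bf The N=2 unconstrained matrix GNLS hierarchies:\\[2mm]
Yang--Baxter family and bi-Hamiltonian structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $N=2$ supersymmetric unconstrained matrix $(k|n,m)$--GNLS hierarchy of Sorin and Kersten is embedded in a family of Lax hierarchies labelled by a linear map $\rho$ of $gl(k)$. The flows are shown to be local exactly when $\rho$ solves the modified classical Yang--Baxter equation. Every member of the family, including the original one, is proved to be bi-Hamiltonian for all $k,n,m$, with explicit Poisson structures. This answers a question of Delduc, Lechtenfeld and Sorin. The first structure is local exactly when the $r$--matrix is skew-symmetric, and then every flow has a local action. The standard $r$--matrix yields a matrix mKdV reduction and a $k$--component extension of the $N=2$ $\alpha=1$ KdV hierarchy.
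\end{abstract}

\section{Introduction}

The $N=2$ unconstrained matrix $(k|n,m)$--Generalized Nonlinear Schr\"odinger (MGNLS) hierarchies were proposed by Sorin and Kersten \cite{sk} as a generalization of the chiral hierarchies of \cite{bks}. Their superalgebraic form and recursion relations were found in \cite{ds}, and the consistency of all their flows was proved in \cite{dls}. Both papers list the Hamiltonian structure as unknown. To our knowledge it has been obtained only in limiting cases, such as the chiral scalar hierarchies \cite{bs} and the $\alpha=1$ KdV reduction \cite{ks}. At $k=1$ Popowicz \cite{pop} found, in another basis, a canonical Poisson bracket but no second one. For $k\ge2$ the passage to his basis destroys locality, and for this reason the local Lax pair of \cite{sk} was regarded there as exceptional.

In this Letter we show that this Lax pair is one member of a family of \emph{local} Lax pairs, labelled by the classical $r$--matrices of $gl(k)$, and that the whole family is \emph{bi-Hamiltonian}. The members are related by nonlocal gauge transformations. Some of them have a canonical bracket for every $k$, and these are the key to the Hamiltonian structure of the rest.

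Besides the operator identities of \cite{dls}, we borrow two ideas. Modifying the splitting of a Lax algebra in degree zero is a known device for bosonic loop algebras \cite{gs,skr}; see also \cite{tw} for gauge transformations between matrix derivative NLS systems. That an invariant bivector is automatically Poisson was shown for local operators in \cite{kkv}. We prove a version of this principle for nonlocal operators in superspace.

Section 2 introduces the family and its Hamiltonians. Section 3 constructs the bi-Hamiltonian structure. Particular cases and reductions are treated in Section 4, and Section 5 is a summary.

\section{The $N=2$ unconstrained $(k|n,m)_\rho$--MGNLS hierarchies}

Here we define the hierarchies, determine for which $\rho$ they exist, and compute their conserved quantities.

\subsection{Lax--pair representation}

Let $\rho$ be a linear map of $gl(k,\mathbb C)$ to itself. Consider
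\begin{gather}
L=I\partial+U+FK\Fb,\qquad K=D\Db\partial^{-1},\qquad U=\rho(J),\qquad J=F\Fb,\label{L}\\
\partial_{t_p}L=[A_p,L],\qquad A_p=(L^p)_\oplus-\rho(w_p),\qquad w_p=\res L^p ,\label{lax}\\
\partial_{t_p}F=A_p[F],\qquad \partial_{t_p}\Fb=-\Fb\cdot A_p,\qquad p=0,1,2,\dots\label{flows}
\end{gather}
The entries $F_{Aa}$, $\Fb_{aA}$ ($A=1,\dots,k$; $a=1,\dots,n+m$) are unconstrained $N=2$ superfields, even for $a\le n$ and odd for $a>n$. The covariant derivatives obey $D^2=\Db^2=0$ and $\{D,\Db\}=-\partial$, and a prime denotes $\partial=\partial_z$. We put
\[
\Kb=\Db D\partial^{-1}=-1-K,\qquad \Delta=[D,\Db],\qquad\text{and note that } K^2=-K .
\]
All operators are even $k\times k$ matrices $X=\sum_j(x_{0j}+x_{1j}D+x_{2j}\Db+x_{3j}D\Db)\partial^j$. As in \cite{dls}, $X_\oplus$ and $X_\ominus$ are the parts with $j\ge0$ and $j<0$, and $\res X$ is the coefficient of $K$. We write $X[f]$ for the action of $X$ on a column $f$. The action on a row $g$ is defined by $\int dZ\,(g\cdot X)\psi=\int dZ\,gX[\psi]$, where $dZ$ is the superspace measure.

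At $\rho=0$ this is the hierarchy of \cite{sk}, with $F,\Fb$ rescaled by $\sqrt2$. Since $J$ has dimension one, $\rho(J)$ is the most general local $GL(n|m)$--invariant term of that dimension which can be added to its Lax operator. Define
\begin{equation}
[x,y]_\rho=[\rho x,y]+[x,\rho y]-[x,y],\qquad \cY(x,y)=[\rho x,\rho y]-\rho\bigl([x,y]_\rho\bigr).
\end{equation}
The equation $\cY=0$ is the modified classical Yang--Baxter equation \cite{sts} for $r=2\rho-1$.

\medskip\noindent{\bf Theorem 1.} {\it If $\cY=0$, the flows \eqref{flows} are local, commute with each other and satisfy \eqref{lax}. Conversely, let $n+m\ge1$ and let some evolution of $F,\Fb$ satisfy $\partial_tL=[A,L]$. Suppose that $A-\partial^2$ is a differential operator whose coefficients are differential polynomials without constant term. Then $\cY=0$.}

\medskip
Besides $\rho=0$, the solutions include every projector onto a subalgebra along a complementary subalgebra, and the Belavin--Drinfeld $r$--matrices \cite{bd}. The standard one is
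\begin{equation}
\rho_s(x)_{AB}=\tfrac12\bigl(1+\sgn(B-A)\bigr)x_{AB}.\label{std}
\end{equation}
From $(L^2)_\oplus=(\partial+U)^2+2FD\Db\,\Fb$ and $w_2=F'\Fb-F\Fb'+UJ+JU-J^2$ one obtains the first nonlinear flow,
\begin{equation}
\begin{split}
\partial_{t_2}F&=F''+2F\,(D\Db)[\Fb F]+2UF'+\bigl(2\rho(F\Fb')+V\bigr)F,\\
\partial_{t_2}\Fb&=-\Fb''+2(\Db D)[\Fb F]\,\Fb+2\Fb'U+\Fb\bigl(2\rho(F'\Fb)-V\bigr),
\end{split}\label{t2}
\end{equation}
where $V=U^2-\rho(UJ+JU-J^2)$.

\subsection{Consistency of the flows}

We first fix the meaning of nonlocal expressions, using the symbolic representation (see e.g.\ \cite{mn}). A monomial of degree $d\ge1$ is $s(\partial_1,\dots,\partial_d)\varphi_1\cdots\varphi_d$. Each $\varphi_i$ is a superfield or its $D$, $\Db$ or $D\Db$ derivative, and $\partial_i$ differentiates the $i$th factor. Factors may be permuted together with the arguments of the symbol $s$, with the Grassmann sign. Auxiliary superfields, such as variations and covectors, are counted among the $\varphi_i$.

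Local expressions have polynomial symbols. We allow $s$ to be rational, with a product of partial sums of the $\partial_i$ as denominator. Let $\cR$ be the algebra of formal series, in the degree, of such monomials. On $\cR$ the derivative $\partial$ is invertible, and substitutions and Fr\'echet derivatives are well defined. The integral $\int dZ\,f$ is the restriction of the symbol of $(D\Db)[f]$ to the hyperplane $\sum_i\partial_i=0$. It exists if $f$ is local or is a product of two elements of $\cR$, and it obeys the usual rules of integration by parts. All nonlocal formulae below are identities in this algebraic sense; boundary conditions are not discussed.

If $X$ is composed of finitely many superfields and of $D,\Db,\partial^{\pm1}$, its pseudo-differential series is the expansion of the symbol of $X[\psi]$ at large momentum of $\psi$. Identities between such operators may therefore be applied to elements of $\cR$.

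We use two facts from \cite{dls}. First, the operators $X_\oplus$ form a subalgebra $\cA_\oplus$, and the operators $X_\ominus$ form a subalgebra as well. Second, if $X_\ominus=\sum fKg$ and $\widetilde X_\ominus=\sum\widetilde fK\widetilde g$ are finite sums, then
\begin{equation}
(X\widetilde X)_\ominus=\sum X[\widetilde f]\,K\,\widetilde g+\sum f\,K\,(g\cdot\widetilde X).\label{prod}
\end{equation}
This is Lemma 1 of \cite{dls}. It holds because $K$ multiplied on either side by $D$ or $\Db$ is a differential operator, and because $KhK=K[h]\,K+K\,\Kb[h]$. By induction it gives
\begin{equation}
w_p=\sum_{a+b=p-1}L^a[F]\,(\Fb\cdot L^b).\label{wp}
\end{equation}

Give $\partial$ order $1$ and $D,\Db$ order $\frac12$. An operator of order $\le0$ has the form $X=y+xK+(\text{order}<0)$. Since $K^2=-K$, the map $\varsigma(X)=(y,\,y-x)$ is an algebra homomorphism. Let $\cA_\rho$ be the space of operators $X_\ominus+\rho(\res X)$ with coefficients in $\cR$. It consists of the operators of order $\le0$ for which $\varsigma(X)$ has the form $(\rho x,\rho x-x)$. An element of $\cA_\rho$ is determined by its $\ominus$ part, and $L-\partial\in\cA_\rho$. The projector onto $\cA_\oplus$ along $\cA_\rho$ is $\pi(X)=X_\oplus-\rho(\res X)$. Computing $\varsigma$ of a commutator, we find for $X,\widetilde X\in\cA_\rho$ with residues $x,\widetilde x$
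\begin{equation}
\res[X,\widetilde X]=[x,\widetilde x]_\rho,\qquad \pi[X,\widetilde X]=\cY(x,\widetilde x).\label{comm}
\end{equation}
Thus $\cA_\rho$ is a Lie algebra if and only if $\cY=0$. We write $L^p=A_p+B_p$, with $A_p=\pi(L^p)$ and $B_p\in\cA_\rho$.

\medskip\noindent{\it Proof of Theorem 1.} Let $\cY=0$. The flows are local because $A_p$ is a differential operator with local coefficients. Both $\partial_{t_p}L$ and $[A_p,L]=[L,B_p]$ lie in $\cA_\rho$. By \eqref{prod} and \eqref{flows} they have the same $\ominus$ part, so \eqref{lax} holds. Next,
\[
\partial_{t_p}A_q-\partial_{t_q}A_p-[A_p,A_q]=\pi\bigl([A_p,L^q]-[A_q,L^p]-[A_p,A_q]\bigr)=-\pi[B_p,B_q]=0 ,
\]
so the flows \eqref{flows} commute. The residue of \eqref{lax} is
\begin{equation}
\partial_{t_p}J=w_p'+[J,w_p]_\rho .\label{Jt}
\end{equation}

For the converse, write $A=A_2+Y$. Since $\partial_tL\in\cA_\rho$, we have $\pi[A,L]=0$. By \eqref{comm} this reads
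\[
Y'=\cY(J,w_2)+\pi[Y,L-\partial],
\]
where the prime acts on the coefficients. Hence $Y$ starts in degree four, with $Y_4'=\cY(F\Fb,\,F'\Fb-F\Fb')$. Counting derivatives shows that $Y_4$ is a polynomial in $F,\Fb$ alone, quadratic in each. So we may replace $F',\Fb'$ by arbitrary variations:
\[
\delta Y_4=\cY(F\Fb,\ \delta F\,\Fb-F\,\delta\Fb).
\]
The choice $\delta F=F$, $\delta\Fb=0$ gives $2Y_4=\cY(J,J)=0$. Therefore $\cY(F\Fb,\delta F\,\Fb)=\cY(F\Fb,F\delta\Fb)=0$. Keep a single value of the index $a$, and put $y_{AB,CE}=\cY(e_{AB},e_{CE})$ for the matrix units $e_{AB}$. The two conditions become
\[
y_{AB,CE}\pm y_{AE,CB}=0,\qquad y_{AB,CE}\pm y_{CB,AE}=0,
\]
with the upper signs if that index is even and the lower signs if it is odd. Their sum is $2y_{AB,CE}=0$, because $\cY$ is skew. $\square$

\medskip From now on $\cY=0$, and $X_p$ denotes the vector field \eqref{flows}.

\subsection{Hamiltonians}

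The $N=2$ trace $\Tr X=\int dZ\,\tr\res X$ vanishes on commutators, so the local functionals
\begin{equation}
H_p=\frac1p\Tr L^p=\int dZ\,\tr\bigl(L^{p-1}[F]\,\Fb\bigr)\label{H}
\end{equation}
are conserved by all flows. The second form follows from \eqref{wp}. With $U_0=U-\frac12J$, the first three are
\begin{gather*}
H_1=\int dZ\,\tr J,\qquad H_2=\int dZ\,\tr\bigl(F'\Fb+U_0J\bigr),\\
H_3=\int dZ\,\tr\Bigl(-(F'+U_0F)(\Fb'-\Fb U_0)+\tfrac12F\,\Delta[\Fb F]\,\Fb+\tfrac1{12}J^3\Bigr).
\end{gather*}

A covector is a pair $(\xi,\eta)$ of the same shapes and parities as $(F,\Fb)$. It pairs with a variation as $\int dZ\,\tr(\xi\,\delta\Fb+\delta F\,\eta)$. Let $\rho^*$ be the adjoint of $\rho$ with respect to $\tr(xy)$, and put
\begin{equation}
\sigma=1-\rho-\rho^* .
\end{equation}
Thus $\sigma=0$ means that $r$ is skew-symmetric, as it is for $\rho_s$. We have $\delta H_{p+1}=\Tr(L^p\delta L)$ and
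\[
\Tr(XfKg)=\int dZ\,\tr\bigl((X_\oplus[f]-(\res X)f)\,g\bigr).
\]
It follows that $dH_{p+1}=(\xi,\eta)$ is given by
\begin{equation}
\xi=A_p[F]-\sigma(w_p)F,\qquad \eta=\Fb\cdot A_p-\Fb\sigma(w_p).\label{grad}
\end{equation}

\section{Bi-Hamiltonian structure}

We now construct a first Poisson structure, then a recursion operator, and from them the second structure.

\subsection{The first Hamiltonian structure}

Define a map from covectors to vectors by
\begin{gather}
P_1(\xi,\eta)=\bigl(\xi+\sigma(a)F,\ -\eta-\Fb\sigma(a)\bigr),\label{P1}\\
a'+[U,a]-[J,\rho^*(a)]=\xi\Fb-F\eta .\label{a}
\end{gather}
Equation \eqref{a} has a unique solution $a$ with entries in $\cR$, found degree by degree. For the hierarchy of \cite{sk}, where $\rho=0$, we simply have
\begin{equation}
P_1(\xi,\eta)=(\xi+aF,\ -\eta-\Fb a),\qquad a=\partial^{-1}[\xi\Fb-F\eta].\label{P10}
\end{equation}

\noindent{\bf Theorem 2.} {\it $P_1$ is a Poisson structure, and $X_p=P_1\,dH_{p+1}$ for all $p\ge0$. It is local if and only if $\sigma=0$. In that case it is the canonical structure $(\xi,\eta)\mapsto(\xi,-\eta)$, and the flows are the Euler--Lagrange equations of the local actions}
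\begin{equation}
S_p=\int dt_p\Bigl(\int dZ\,\tr(\partial_{t_p}F\,\Fb)-H_{p+1}\Bigr).\label{action}
\end{equation}

\noindent{\it Proof.} For the covector \eqref{grad}, eq.\ \eqref{Jt} gives
\[
\xi\Fb-F\eta=\partial_{t_p}J+[J,\sigma(w_p)]=w_p'+[U,w_p]-[J,\rho^*(w_p)] .
\]
Hence $a=w_p$ and $P_1dH_{p+1}=X_p$. At $\eta=0$ the first component of \eqref{P1} contains the cubic term $\sigma(\partial^{-1}[\xi\Fb])F$, whose symbol has a pole unless $\sigma=0$. This proves the statement on locality, and \eqref{action} follows.

It remains to prove that $P_1$ is Poisson when $\sigma\ne0$. Let $\widetilde\rho$ be a second solution of $\cY=0$. The equation
\begin{equation}
G'=G\rho(J)-\widetilde\rho(GJG^{-1})\,G\label{G}
\end{equation}
has a unique solution $G=I+\partial^{-1}[(\rho-\widetilde\rho)(J)]+\dots$ with the entries of $G-I$ in $\cR$. The invertible change of variables
\[
\Phi:(F,\Fb)\mapsto(GF,\ \Fb G^{-1})
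\]
gives $\widetilde L=GLG^{-1}$. We show that $\Phi$ carries $P_1$ into $\widetilde P_1$. For $\widetilde\rho=\rho_s$ the latter is canonical, so this completes the proof.

Consider triples $(\delta U,\delta F,\delta\Fb)$ with independent entries, and call a triple \emph{tangent} if $\delta U=\rho(\delta J)$. The \emph{gauge} triples are
\[
\Gamma(Y)=(-Y'+[Y,U],\ YF,\ -\Fb Y).
\]
A gauge triple is tangent only for $Y=0$, as its lowest degree shows. Dual triples $(a,\widehat\xi,\widehat\eta)$ are paired with triples by $\int dZ\,\tr(a\,\delta U+\widehat\xi\,\delta\Fb+\delta F\,\widehat\eta)$. Such a dual triple annihilates all $\Gamma(Y)$ if and only if $a'+[U,a]=\widehat\xi\,\Fb-F\widehat\eta$. We then call it \emph{horizontal}. Its restriction to tangent triples is the covector
\[
\xi=\widehat\xi+\rho^*(a)F,\qquad\eta=\widehat\eta+\Fb\rho^*(a).
\]
In these variables horizontality is exactly \eqref{a}. So each covector $\alpha$ has a unique horizontal extension $\widehat\alpha$.

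Put $Q(\widehat\alpha)=(0,\ \widehat\xi+aF,\ -\widehat\eta-\Fb a)$. The last two entries of $Q(\widehat\alpha)+\Gamma(-\rho a)$ are those of \eqref{P1}. By \eqref{a} they give $\delta J=a'+[J,a]_\rho$. The first entry is $\rho(a')+[\rho J,\rho a]$, which equals $\rho(\delta J)$ since $\cY=0$. Thus $P_1\alpha$ is the unique tangent triple congruent to $Q(\widehat\alpha)$ modulo gauge triples.

Let $G$ act on triples and dual triples as $(x,f,g)\mapsto(GxG^{-1},Gf,gG^{-1})$. This action preserves the pairing, commutes with $Q$, and maps the gauge triples of $L$ onto those of $\widetilde L$. For tangent $v$ we have $d\Phi(v)=Gv+\widetilde\Gamma(\delta G\,G^{-1})$. Hence the horizontal extension of $\Phi^*\alpha$ is $G^{-1}\widehat\alpha$, and modulo gauge triples
\[
d\Phi(P_1\Phi^*\alpha)\equiv G\,Q(G^{-1}\widehat\alpha)=Q(\widehat\alpha)\equiv\widetilde P_1\alpha .
\]
Both ends of this chain are tangent, so they are equal. $\square$

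\medskip
Since $\res\widetilde L^p=Gw_pG^{-1}$, the map $\Phi$ preserves the $H_p$. It therefore intertwines the two hierarchies.

\subsection{Recursion operator}

Let $\delta=(\delta F,\delta\Fb)$ be a variation. The map $W\mapsto[L,W]=W'+[L-\partial,W]$ is a bijection of $\cA_\rho$, because its second term raises the degree. So there is a unique $W\in\cA_\rho$ with
\begin{equation}
[L,W]=\delta L .\label{W}
\end{equation}
Set $C=\pi(LW-FK\delta\Fb)$, and define $\hd=R\,\delta$ by
\begin{equation}
\begin{split}
\hd F&=\delta F'+U\delta F+F\,K[\delta(\Fb F)]+C[F],\\
\hd\Fb&=-\delta\Fb'+\delta(\Fb U)+\Kb[\delta(\Fb F)]\,\Fb-\Fb\cdot C .
\end{split}\label{R}
\end{equation}
Only the five coefficients of $W_\ominus$ of order $\ge-1$ enter $C$. For them \eqref{W} is a triangular system of linear first-order equations in $z$ with local coefficients. At $\rho=0$, write
\[
FD\Db\,\Fb=m_0+m_1D+m_2\Db+JD\Db,\qquad C=c_0+c_1D+c_2\Db+c_3D\Db .
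\]
Then $C$ is the coefficient of $\partial^{-1}$ in $W$, and the system is
\begin{equation}
\begin{split}
&c_3'+[c_3,J]=\delta J,\qquad c_1'-Jc_1+c_3m_1=\delta m_1,\\
&c_2'+c_2J+c_3D[J]-JD[c_3]-m_2c_3=\delta m_2,\\
&c_0'+JD[c_1]+m_2c_1-c_3D[m_1]-c_2m_1=\delta m_0 .
\end{split}\label{c}
\end{equation}
For $\delta=\partial_{t_p}$ these are the equations behind the recursion relations of \cite{ds,dls}. We need a stronger property, which concerns arbitrary variations.

\medskip\noindent{\bf Lemma 1.} {\it $RX_p=X_{p+1}$. Moreover, $R$ is invariant under every flow: if $\delta$ solves the linearization of \eqref{flows}, then so does $R\,\delta$.}

\medskip\noindent{\it Proof.} Put $N=FK\delta\Fb+C$ and $\hZ=LW-N\in\cA_\rho$. Then \eqref{R} takes the form
\begin{equation}
\hd F=L[\delta F]+N[F],\qquad \hd\Fb=\delta\Fb\cdot L+\Fb\cdot(\delta L-N).\label{R2}
\end{equation}
For $\delta=X_p$ we have $W=B_p$, and $-FK\delta\Fb=(LA_p)_\ominus$ by \eqref{prod}. Hence $\hZ=B_{p+1}$ and $N=A_{p+1}-LA_p$, and \eqref{R2} gives $X_{p+1}$.

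For any $\delta$ we have $[L,\hZ]=L\,\delta L-LN+NL$. By \eqref{prod} its $\ominus$ part is $\hd F\,K\Fb+FK\,\hd\Fb$. Since $[L,\hZ]$ and $\hd L$ both lie in $\cA_\rho$,
\begin{equation}
\hd L=[L,\hZ].\label{hatL}
\end{equation}

Now fix a flow, write $t,A,B$ for $t_p,A_p,B_p$, and let $\delta$ commute with $\partial_t$. For operators, columns and rows define
\[
\cD X=\partial_tX-[A,X],\qquad \cD f=\partial_tf-A[f],\qquad \cD g=\partial_tg+g\cdot A .
\]
This derivative obeys the Leibniz rule for products and for both actions. It annihilates $L$, $F$ and $\Fb$, while
\begin{equation}
\cD\delta F=\delta A[F],\qquad \cD\delta\Fb=-\Fb\cdot\delta A,\qquad \cD\delta L=[\delta A,L].\label{lin}
\end{equation}
The first two of these equations are the linearized flow.

Applying $\cD$ to \eqref{W} gives $[L,\cD W+\delta A]=0$. From $\delta(L^p)=[L^p,W]$ we get $\cD W+\delta A=\partial_tW+[B,W]-\delta B\in\cA_\rho$. Hence $\cD W=-\delta A$. Consider
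\[
E=-\cD\hZ=L\,\delta A+\cD N .
\]
By \eqref{prod} and \eqref{lin}, $E_\ominus=FK(\Fb\cdot\delta A+\cD\delta\Fb)=0$. Therefore, using \eqref{hatL},
\[
E=\pi E=\pi[A,\hZ]=\pi[L^p,\hZ]=\hd A .
\]
Finally, applying $\cD$ to \eqref{R2} yields $\cD\hd F=E[F]$ and $\cD\hd\Fb=-\Fb\cdot E$. These are the linearized equations for $\hd$. $\square$

\subsection{The second Hamiltonian structure}

Put $P_j=R^{j-1}P_1$ for $j\ge1$. In particular, $P_2$ is the composition of \eqref{P1} and \eqref{R}.

\medskip\noindent{\bf Theorem 3.} {\it For every solution $\rho$ of $\cY=0$ and all $k,n,m$, the $P_j$ are mutually compatible Poisson structures and $R$ is hereditary. The flows are bi-Hamiltonian,
\begin{equation}
X_p=P_1\,dH_{p+1}=P_2\,dH_p\qquad(p\ge1),\label{biham}
\end{equation}
and the $H_p$ are in involution with respect to every $P_j$. Furthermore, $P_1$ is the only Poisson structure over $\cR$ in which $H_3$ generates $X_2$, and $P_2$ is the only one in which $H_2$ does.}

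\medskip
We regard a tensor as a functional of $F,\Fb$ and of auxiliary vectors and covectors, linear in each of the latter. Its degree counts all factors, auxiliary ones included. It is \emph{invariant} if it is conserved when $F,\Fb$ evolve by $X_2$, the vectors by the linearized flow, and the covectors by its adjoint. Dropping all nonlinear terms from these equations gives the \emph{free flow}, in which every factor evolves as $\partial_t\varphi=\pm\varphi''$.

\medskip\noindent{\bf Lemma 2.} {\it A homogeneous functional of degree $d\ge3$ conserved by the free flow is zero. Hence an invariant tensor with no terms of degree $\le2$ is zero.}

\medskip\noindent{\it Proof.} For a fixed list of factors, the functional is a rational function on the hyperplane $\sum_i\partial_i=0$. The free flow multiplies it by $\sum_i\pm\partial_i^2$. This quadratic form has rank $d\ge3$, so it has no linear factor and does not vanish identically on the hyperplane. Thus the rational function is zero. The second statement follows because the lowest-degree term of an invariant tensor is conserved by the free flow. $\square$

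\medskip\noindent{\it Proof of Theorem 3.} The structure $P_1$ is invariant because $X_2$ is Hamiltonian, and $R$ is invariant by Lemma 1. So every $P_j$ is invariant. At $F=\Fb=0$,
\[
P_j(\xi,\eta)=\bigl(\partial^{j-1}\xi,\ -(-\partial)^{j-1}\eta\bigr),
\]
which is skew. The symmetric part of $P_j$ is therefore an invariant tensor with no terms of degree $\le2$, and it vanishes.

The Schouten brackets $[P_i,P_j]$ and the Nijenhuis torsion of $R$ are built covariantly from invariant tensors, so they are invariant. (Covariance uses only the chain rule and the symmetry of second Fr\'echet derivatives, which hold in $\cR$.) Each of them has three auxiliary arguments, hence degree at least three. By Lemma 2 they all vanish.

Theorem 2 and Lemma 1 give $P_j\,dH_q=X_{q+j-2}$. This proves \eqref{biham}, and also involutivity, because every $H_p$ is conserved by every flow.

Finally, let $P$ be Poisson with $X_2=P\,dH_q$, where $q=3$ or $2$. Then $P$ is invariant. The linear part of $dH_q$ is $(\partial^{q-1}F,(-\partial)^{q-1}\Fb)$, an invertible function of $(F,\Fb)$. So the equation $X_2=P\,dH_q$ fixes the field-independent part of $P$. Lemma 2 applied to $P-P_{4-q}$ gives $P=P_{4-q}$. $\square$

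\medskip
Thus $P_2$ is the structure, anticipated in \cite{sk}, in which $H_p$ generates the $p$th flow. Theorems 2 and 3 also show that the nonlocality of \eqref{P10} cannot be avoided: at $\rho=0$ no local Poisson structure generates the second flow from $H_3$.

The algebra of the integrals $\int dZ\,(\Fb F)_{ab}$ was conjectured in \cite{sk} to be $gl(n|m)$. For a constant even supermatrix $c$, put $H_c=\int dZ\,\tr(Fc\Fb)$. It is conserved by \eqref{flows}, and $dH_c=(Fc,c\Fb)$. The right-hand side of \eqref{a} then vanishes, so $P_1dH_c=(Fc,-c\Fb)$. Consequently
\[
\{H_b,H_c\}_1\equiv\langle dH_b,P_1dH_c\rangle=H_{[c,b]},
\]
which confirms the conjecture. The vector fields $P_jdH_c$ form series of bosonic and fermionic symmetries.

\section{Particular cases and reductions}

We compare the family with known hierarchies, and then give two reductions that rely on the standard $r$--matrix.

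\subsection{Relations to known hierarchies}

The value $\rho=\frac12$ gives $L=\partial+\frac12F\Delta\partial^{-1}\Fb$, and $\cY(x,y)=\frac14[x,y]$. At $k=1$ this is, up to normalization, the hierarchy of \cite{pop}, for which Theorem 3 supplies the missing second structure. For $k\ge2$ Theorem 1 forbids this value, which explains the loss of locality observed in \cite{sk}. The skew-symmetric $r$--matrices provide the local matrix analogues of \cite{pop}.

Two different members of the family are never related by a local change of variables of the form ``identity plus nonlinear terms''. Indeed, if two maps of this form intertwine the second flows, the lowest term of their difference commutes with the free flow. Paired with a covector, it vanishes by Lemma 2. So $\Phi$ is the only such map, and its cubic term $\partial^{-1}[(\rho-\widetilde\rho)(J)]F$ is nonlocal for $\rho\ne\widetilde\rho$.

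\subsection{Matrix mKdV reduction}

Let $\rho=\rho_s$ from now on. Then $\cA_\rho$ consists of the operators for which $\varsigma(X)=(x_1,x_2)$ is a pair of an upper and a lower triangular matrix with opposite diagonals. Define the adjoint by $g\cdot X=(X^\dagger[g^T])^T$. Since $K^\dagger=\Kb$, we have $\varsigma(X^\dagger)=(x_2^T,x_1^T)$. So both $\cA_\oplus$ and $\cA_\rho$ are stable under $\dagger$.

Impose $\Fb=\gamma F^T$, where $\gamma$ is a constant block-diagonal matrix, symmetric on the even indices and antisymmetric on the odd ones. Then $J=J^T$, $U+U^T=J$ and $(FK\Fb)^\dagger=F\Kb\,\Fb$, so that $L^\dagger=-L$. For odd $p$ it follows that $A_p^\dagger=-A_p$, and hence
\[
\partial_{t_p}\Fb=(A_p[\Fb^T])^T=\gamma\,\partial_{t_p}F^T .
\]
The odd flows therefore reduce to a local hierarchy of mKdV type for a single unconstrained matrix superfield $F$.

\subsection{The $k$--component $N=2$ $\alpha=1$ KdV hierarchy}

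Take $n=1$, $m=0$, and set
\begin{equation}
F=e\equiv(1,\dots,1)^T,\qquad \Fb=2j^T=2(j_1,\dots,j_k).\label{red}
\end{equation}
With $\widehat j=\operatorname{diag}(j_1,\dots,j_k)$, $S_{AB}=\sgn(B-A)$ and $\Pi=1+2K=\Delta\partial^{-1}$, the Lax operator becomes
\begin{equation}
L=I\partial+M\widehat j,\qquad M=S+ee^T\Pi,\qquad M^\dagger=-M .
\end{equation}

\noindent{\bf Theorem 4.} {\it The odd flows preserve the constraint $F=e$. They reduce to the commuting local flows $\partial_{t_p}j_A=\frac12(w_p)_{AA}'$, of which the first nonlinear one is}
\begin{equation}
\partial_{t_3}j_A=\Bigl(j_A''+3j_A\sum_{B=1}^k\bigl(\Delta[j_B]+\sgn(B-A)\,j_B'\bigr)+j_A^3\Bigr)'.\label{kdv}
\end{equation}

At $k=1$ this is the $N=2$ $\alpha=1$ KdV equation \cite{lm}, whose derivation as a reduction was given in \cite{pop,sk}. The extensions of that equation in \cite{kpp} add superfields of dimension $\frac12$, whereas here all $j_A$ have dimension one. We have not found \eqref{kdv} with $k\ge2$ in the literature.

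\medskip\noindent{\it Proof.} We have $LM+ML^\dagger=0$, so for odd $p$
\[
A_pM+MA_p^\dagger=-(B_pM+MB_p^\dagger).
\]
Write $\varsigma(B_p)=(b_1,b_2)$ and $\varsigma(M)=(\mu_1,\mu_2)=(S+ee^T,\ S-ee^T)$. The operator in brackets is mapped by $\varsigma$ to
\[
(b_1\mu_1+\mu_1b_2^T,\ \ b_2\mu_2+\mu_2b_1^T).
\]
The first matrix is built from upper triangular factors and the second from lower triangular ones. Both have zero diagonal, because $b_1$ and $b_2$ have opposite diagonals. So the residue of the right-hand side has zero diagonal. By \eqref{prod} the residue of the left-hand side is $2(fe^T+ef^T)$, where $f=A_p[e]$. Hence $f=0$, that is, $\partial_{t_p}F=0$.

The matrix $\rho_s([x,y]_\rho)=[\rho_sx,\rho_sy]$ has zero diagonal, hence so does $[x,y]_\rho$. The diagonal of \eqref{Jt} now gives the reduced flows.

For $p=3$ we use \eqref{wp}, with products of vectors taken componentwise. Put $\phi=M[j]$ and $\chi=j'+j\phi$. Then
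\[
L[e]=\phi,\qquad L^2[e]=M[\chi],\qquad \Fb\cdot L=-2\chi^T,\qquad \Fb\cdot L^2=2(\chi'+jM[\chi])^T .
\]
The diagonal of $\frac12w_3$ is therefore
\[
\chi'+2jM[\chi]-\phi\chi=j''+3j\phi'+j\bigl(2M[j\phi]-\phi^2\bigr).
\]
Let $\tau=\sum_Bj_B$ and $s=Sj$, so that $\phi=\Pi[\tau]\,e+s$ and $\sum_Bj_Bs_B=0$. Then
\[
(2M[j\phi]-\phi^2)_A=\bigl(2\Pi[\tau\,\Pi[\tau]]-\Pi[\tau]^2\bigr)+\bigl(2S(js)-s^2\bigr)_A .
\]
The first bracket equals $\tau^2$, since $\Pi$ acts as $-1$ on chiral and as $+1$ on antichiral superfields, and both kinds form algebras. For the second, put $u=\sum_{B>A}j_B$ and $v=\sum_{B<A}j_B$. Then $s_A=u-v$ and $(S(js))_A=-2uv-j_A(u+v)$, so the second bracket equals $j_A^2-\tau^2$. The sum is $j_A^2$, and \eqref{kdv} follows. $\square$

\section{Summary}

We have extended the $N=2$ unconstrained $(k|n,m)$--MGNLS hierarchy to the family \eqref{L}--\eqref{flows}, and have shown that the modified classical Yang--Baxter equation is necessary and sufficient for locality. For every member, including the hierarchy of \cite{sk}, we have constructed the compatible Poisson structures $P_1$ and $P_2=RP_1$ given by \eqref{P1} and \eqref{R}, and have proved that the Hamiltonians \eqref{H} determine them uniquely. The skew-symmetric $r$--matrices give hierarchies with a canonical bracket and the local actions \eqref{action}. The standard one admits a matrix mKdV reduction and the $k$--component $\alpha=1$ KdV hierarchy \eqref{kdv}. The Poisson structures of these two reductions have not been studied here.

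\end{document}
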